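\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[a4paper, width=150mm, top=30mm, bottom=30mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmHaas}{Theorem~\ref{thm:haas}}
\newtheorem*{thmFormula}{Theorem~\ref{thm:formula}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Conventions}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\R X_\varepsilon}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\D}{\nabla^2}

\title{\bf On the Number of Connected Components of a T-Hypersurface}
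\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chenal extended Haas' Theorem to higher dimensions by characterising the T-hypersurfaces whose number of connected components reaches the Renaudineau--Shaw bound. We give a short proof of his theorem that uses neither spectral sequences nor tropical homology. The complement of a T-hypersurface retracts onto the simplices that it misses. We identify the codimension one homology of this complex with the solutions of a linear system over $\F_2$. Lefschetz duality then gives an exact formula for the number of connected components, and the theorem is its extremal case.
\end{abstract}

\tableofcontents

\section{Introduction}

Viro's patchworking produces real algebraic hypersurfaces from combinatorial data; cf. \cite{Vir06} and \cite[Chapter 11, \S5]{GKZ94}. In its primitive form, the data are a smooth lattice polytope $P$ of dimension $n+1$, a primitive triangulation $K$ of $P$, and a distribution of signs $\varepsilon$ on the vertices of $K$. They define a \emph{T-hypersurface} $\X$ in the real locus $\R Y$ of the toric variety of $P$. When $K$ is convex, $\X$ is isotopic to the real locus of an algebraic hypersurface. We will not assume convexity.

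Renaudineau and Shaw \cite{RS23} bounded the Betti numbers of $\X$ by sums of tropical Hodge numbers, and Brugall\'e, L\'opez de Medrano, and Rau \cite{BLR24} extended the bounds to non-convex triangulations. These tropical Hodge numbers equal the Hodge numbers of a generic complex hypersurface with Newton polytope $P$; cf. \cite[Theorem 1.4]{BLR24}. By \cite{DK87}, the bound in degree $0$ is therefore
\begin{equation}\label{eq:RS}
b_0(\X)\leq 1+g,
\end{equation}
where $g$ is the number of interior lattice points of $P$. We use these results only to identify the bound, since (\ref{eq:RS}) will be proved again.

For curves, Haas' Theorem describes the cases of equality in (\ref{eq:RS}); see \cite{Haa97,BBR17}. In higher dimensions they were determined by Chenal \cite[Theorem 5.8]{Che24}. His statement involves the \emph{Hessian wave} $\D\varepsilon$ of the signs, two subcomplexes $X_1\leq X_0$ of the complex $X_K$ of bounded cells dual to $K$, and a wave $\rho$ on $X_0$ that exists when $K$ is \emph{$\rho$-uniform}. These notions are recalled in Section~\ref{sec:waves}.

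\begin{thmHaas}[Chenal]
For $n\geq 2$, the equality $b_0(\X)=1+g$ is equivalent to the following three conditions taken together: \textnormal{(1)} $K$ is $\rho$-uniform; \textnormal{(2)} the inclusion induces a surjection $H_1(\X;\F_2)\rightarrow H_1(\R Y;\F_2)$; \textnormal{(3)} $\D\varepsilon|_{X_1}=\rho|_{X_1}$ and $\D\varepsilon|_{X_0}\cup\rho=\rho^2$.
\end{thmHaas}

The only proof we know of is the original one. It computes the first boundary operator of the Renaudineau--Shaw spectral sequence on a generating family of tropical cycles. It relies on the tropical Lefschetz and Poincar\'e duality theorems, and on two results of \cite{Che23}: a Poincar\'e duality for the spectral sequence, and a vanishing criterion for its higher boundary operators. The cases $n=2$ and $n\geq 3$ require different arguments.

Here, we study the complement of $\X$ instead. It retracts onto the complex $E$ of \emph{empty} simplices, those that $\X$ does not meet. This complex is small: it has one simplex above each maximal simplex of $K$, and at most two above each $n$-simplex. Its $n$-cycles can thus be listed by hand, and Lefschetz duality converts the list into a formula.

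\begin{thmFormula}
Let $n\geq 2$. The functions $\varphi:P\cap\Z^{n+1}\rightarrow\F_2$ that vanish on $\partial P$ and satisfy $\D(\varepsilon+\varphi)\cup\D\varphi=0$ on $X_K$ form a vector space $\cS_\varepsilon$, and
\[
b_0(\X)=1+\dim\cS_\varepsilon-\delta,
\]
where $\delta$ is the dimension of the cokernel of $H_1(\X;\F_2)\rightarrow H_1(\R Y;\F_2)$.
\end{thmFormula}

As $\dim\cS_\varepsilon\leq g$, this implies (\ref{eq:RS}). Equality means that $\delta=0$, which is condition (2), and that the indicator function of every interior vertex lies in $\cS_\varepsilon$, which unfolds into (1) and (3). The argument is the same for all $n\geq 2$. Apart from textbook algebraic topology, it is self-contained.

Several of its ingredients come from earlier work. Waves are due to Mikhalkin and Zharkov \cite{MZ14}. The Hessian wave, $\rho$-uniformity, and the complexes $X_0$ and $X_1$ are Chenal's. Our Lemma~\ref{lem:values} parallels computations of \cite[\S3]{Che24}, and the case distinction of Section~\ref{sec:max} follows the last part of his proof. For $n=2$, Theorem~\ref{thm:formula} can also be extracted from \cite[\S\S4--5]{Che24}. Counting the empty copies of a primitive simplex is the idea behind the Euler characteristic computations of Itenberg \cite{Ite97} and Bertrand \cite{Ber10}. Proposition~\ref{prop:maxwell} is a modulo $2$ version, with boundary conditions, of the Maxwell--Cremona correspondence between stresses and liftings; see \cite{Ryb99}, and \cite{Bil88,CGH23} for the homological viewpoint. Finally, an operator of the same shape as $\varphi\mapsto\D(\varepsilon+\varphi)\cup\D\varphi$ appears in the work of Arg\"uz--Prince and Matessi on real Calabi--Yau threefolds. It is surveyed in \cite[\S1.2]{MR24}, where Matessi and Renaudineau decide the connectedness of central patchworks of reflexive polytopes using the spectral sequence. Our contribution is the computation of $H_n(E)$, which replaces that machinery.

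\section{Preliminaries}

\begin{conv}
We fix $n\geq 2$ and dual lattices $M,N$ of rank $n+1$, with reductions $M_2,N_2$ modulo $2$. Chains, cochains, and Betti numbers have coefficients in $\F_2$ unless stated otherwise.
\begin{enumerate}
\item $P\subset M\otimes\R$ is a \emph{smooth} lattice polytope: the primitive normal vectors of the facets through any vertex form a basis of $N$. The letter $F$ always denotes a facet of $P$.
\item $K$ is a \emph{primitive} triangulation of $P$: the vertices of any maximal simplex form an affine basis of $M$. The sign distribution is a cochain $\varepsilon\in C^0(K)$.
\item The letters $\Delta$, $\tau$, and $\sigma$ denote simplices of $K$ of dimensions $n+1$, $n$, and $n-1$ respectively, while $\eta$ and $\theta$ denote arbitrary simplices. We write $\eta*w$ for the join with a vertex, and $\lk(\sigma)$ for the set of vertices $w\notin\sigma$ such that $\sigma*w\in K$.
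\item A simplex is \emph{interior} if it is not contained in $\partial P$. We write $\chi_v$ for the indicator function of a vertex $v$. The $\chi_v$ of the $g$ interior vertices form a basis of $C^0(K,\partial K)$.
\end{enumerate}
\end{conv}

\subsection{Affine Functions}

Let $\Aff$ be the space of affine functions $\langle-,u\rangle+c:M_2\rightarrow\F_2$. We call $u\in N_2$ the \emph{slope}, and we evaluate these functions on lattice points by reduction. Since $K$ is primitive, every $\varphi\in C^0(K)$ agrees on the vertices of a simplex $\eta$ with some $\varphi_\eta\in\Aff$. This function is unique when $\eta$ is maximal. Otherwise, $\varphi_\eta$ denotes an arbitrary choice.

\begin{dfn}
Let $A(\eta)\subset\Aff$ be the space of functions vanishing at the vertices of $\eta$. It has dimension $n+1-\dim\eta$. We write $\lambda_\tau$ for the non-zero element of $A(\tau)$, and $\lambda_F$ for the reduction of a primitive integral equation of $F$, so that $\lambda_\tau=\lambda_F$ when $\tau\subset F$. We let $S(\eta)\subset A(\eta)$ be the span of the $\lambda_F$ with $F\supset\eta$.
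\end{dfn}

The facets containing $\eta$ share a vertex of $P$. Hence, by smoothness,
\begin{equation}\label{eq:indep}
\text{the functions $\lambda_F$ with $F\supset\eta$ are linearly independent.}
\end{equation}
An element of $A(\eta)$ is determined by its slope. Writing $T$ for tangent spaces, this identifies $A(\eta)$ with $(T\eta^\perp\cap N)\otimes\F_2$, and $S(\eta)$ with $(TQ^\perp\cap N)\otimes\F_2$, where $Q$ is the smallest face of $P$ containing $\eta$.

\subsection{T-Hypersurfaces}

The real locus $\R Y$ is a closed connected $(n+1)$-manifold glued from copies $u\cdot P$ of $P$ indexed by $u\in N_2$. Two copies $u\cdot\eta$ and $u'\cdot\eta$ of a simplex are identified exactly when $u+u'$ is the slope of an element of $S(\eta)$; cf. \cite[Chapter 11, \S5]{GKZ94}. These \emph{lifts} of simplices form a regular cell structure $\R K$ on $\R Y$, with a projection $\pi:\R K\rightarrow K$.

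\begin{dfn}
A lift $u\cdot\eta$ is \emph{empty} if $\varepsilon+\langle-,u\rangle$ is constant on the vertices of $\eta$. The empty lifts form a subcomplex $E\leq\R K$. The \emph{T-hypersurface} $\X$ is the union of the cells dual to the non-empty edges of $\R K$.
\end{dfn}

A lift is non-empty if and only if one of its edges is. Thus, $\X$ is the full subcomplex of the barycentric subdivision of $\R K$ spanned by the barycentres of the non-empty lifts. Every edge of $K$ has a non-empty lift, so $\X\neq\varnothing$.

\subsection{Waves}\label{sec:waves}

We recall the definitions of \cite[\S\S2--3]{Che24}. Theorem~\ref{thm:haas} only involves their restrictions to the bounded cells, so we state them there.

Each interior simplex $\eta$ has a dual cell $\eta^*$ of dimension $n+1-\dim\eta$, whose faces are the $\theta^*$ with $\theta\geq\eta$. Those with $\dim\eta\geq1$ form the complex $X_K$ of \emph{bounded cells}. Its \emph{fine subdivision} cuts the open cell $\eta^*$ into open cubes $[\eta,\theta]$ of dimension $\dim\theta-\dim\eta$, one for each $\theta\geq\eta$.

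\begin{dfn}
The cellular sheaf of \emph{$p$-waves} on $X_K$ is $\cW_p(\eta^*)\coloneqq\bigwedge^pA(\eta)$, with the inclusions as transition morphisms. Its cohomology can be computed on either cell structure: a fine cochain is evaluated on a cell by summing over the cubes of the same dimension that subdivide it. The \emph{cup-product} of two fine $1$-cochains with values in $\cW_1$ is given on the squares $[\sigma,\Delta]$ by
\begin{equation}\label{eq:cup}
(\alpha\cup\beta)[\sigma,\Delta]=\sum_{\sigma<\tau<\Delta}\alpha[\sigma,\tau]\wedge\beta[\tau,\Delta].
\end{equation}
\end{dfn}

Since $\dim A(\eta)=\dim\eta^*$, the sheaf $\cW_p$ vanishes on the cells of dimension less than $p$ and is a line on the $p$-cells. For every subcomplex $B\leq X_K$, the group $H^p(B;\cW_p)$ is therefore the space of $p$-cocycles on $B$. In particular, \emph{a class $\alpha\in H^p(B;\cW_p)$ is determined by its values $\alpha(\eta)\in\F_2$ on the $p$-cells $\eta^*$ of $B$.}

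\begin{dfn}
Let $\mathcal{Z}^1$ be the sheaf $\eta^*\mapsto Z^1(\eta;\F_2)$. The map $u\mapsto\df\langle-,u\rangle$ yields an exact sequence $0\rightarrow\cW_1\rightarrow N_2\rightarrow\mathcal{Z}^1\rightarrow0$. The \emph{Hessian wave} $\D\varphi\in H^1(X_K;\cW_1)$ of $\varphi\in C^0(K)$ is the image of the global section $\df\varphi$ by the connecting morphism.
\end{dfn}

The slope of $\varphi_\eta$ lifts $\df\varphi|_\eta$, so $\D\varphi$ is the class of the fine $1$-cocycle
\begin{equation}\label{eq:hess}
[\eta,\theta]\longmapsto\varphi_\eta+\varphi_\theta\in A(\eta).
\end{equation}
The operator $\D$ is linear and vanishes on affine functions.

\begin{dfn}
The complex $X_0\leq X_K$ is the union of the subcomplexes $\partial v^*$ over the interior vertices $v$. Its cells are the $\eta^*\in X_K$ such that $\eta$ has an interior vertex. The subcomplex $X_1\leq X_0$ consists of the cells dual to the simplices $\theta*v$ with both $\theta$ and $v$ interior. The triangulation is \emph{$\rho$-uniform} if some class $\rho\in H^1(X_0;\cW_1)$ restricts to $\D\chi_v$ on $\partial v^*$ for every interior vertex $v$. Such a class is unique.
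\end{dfn}

\section{Hessian Waves}

\subsection{Values and Products}

\begin{lem}\label{lem:values}
Let $\varphi,\psi\in C^0(K)$. If $\tau$ is the common face of two maximal simplices $\Delta$ and $\Delta'$, then
\begin{equation}\label{eq:jump}
\varphi_\Delta+\varphi_{\Delta'}=\D\varphi(\tau)\,\lambda_\tau.
\end{equation}
If $\sigma$ is interior, then
\begin{equation}\label{eq:product}
(\D\psi\cup\D\varphi)(\sigma)=\sum_{w\in\lk(\sigma)}(\psi+\psi_\sigma)(w)\;\D\varphi(\sigma*w).
\end{equation}
\end{lem}

\begin{proof}
Summing (\ref{eq:hess}) over the two halves $[\tau,\Delta]$ and $[\tau,\Delta']$ of $\tau^*$ gives (\ref{eq:jump}). Summing (\ref{eq:cup}) over the squares of $\sigma^*$ gives
\[
\sum_{\sigma<\tau<\Delta}(\psi_\sigma+\psi_\tau)\wedge(\varphi_\tau+\varphi_\Delta)=\sum_{\tau>\sigma}\D\varphi(\tau)\,(\psi_\sigma+\psi_\tau)\wedge\lambda_\tau.
\]
Write $\tau=\sigma*w$. An element $\ell$ of the plane $A(\sigma)$ satisfies $\ell\wedge\lambda_\tau\neq0$ exactly when $\ell\notin A(\tau)$, i.e. when $\ell(w)=1$. As $\psi_\tau(w)=\psi(w)$, we obtain (\ref{eq:product}).
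\end{proof}

\begin{lem}\label{lem:square}
If $\sigma$ is interior, the number $(\D\psi\cup\D\varphi)(\sigma)$ is symmetric in $\varphi$ and $\psi$, and
\begin{equation}\label{eq:square}
(\D\varphi\cup\D\varphi)(\sigma)=\sum_{w\in\lk(\sigma)}\D\varphi(\sigma*w).
\end{equation}
\end{lem}

\begin{proof}
After adding affine functions, we may assume that $\varphi$ and $\psi$ vanish on $\sigma$, and take $\psi_\sigma=0$. The link of $\sigma$ is a circle. Let $(w_i)_{i\in\Z/k}$ be its vertices in cyclic order, and put $\tau_i=\sigma*w_i$, $\varphi_i=\varphi(w_i)$, and $\psi_i=\psi(w_i)$. If $\varphi_i=0$, then $\varphi$ agrees with $\varphi_{i\pm1}\lambda_{\tau_i}$ on the vertices of $\tau_i*w_{i\pm1}$, and (\ref{eq:jump}) gives $\D\varphi(\tau_i)=\varphi_{i-1}+\varphi_{i+1}$. Applying this to $\varphi+\varphi_i\chi_{w_i}$, we find in general that
\[
\D\varphi(\tau_i)=\varphi_{i-1}+\varphi_{i+1}+c_i\varphi_i,\quad\text{where } c_i=\D\chi_{w_i}(\tau_i).
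\]
The right hand side of (\ref{eq:product}) is thus $\sum_i c_i\psi_i\varphi_i+\sum_i(\psi_i\varphi_{i+1}+\psi_{i+1}\varphi_i)$, which is symmetric. For $\psi=\varphi$, it equals $\sum_ic_i\varphi_i=\sum_i\D\varphi(\tau_i)$.
\end{proof}

This lemma is the familiar description of the modulo $2$ intersection form of a smooth toric surface, and (\ref{eq:square}) is its adjunction formula.

\subsection{Balanced Weights}

\begin{dfn}
A \emph{weight} is a function $a$ from the interior $n$-simplices of $K$ to $\F_2$. Sums involving $a(\tau)$ run over interior simplices $\tau$ only. A weight is \emph{balanced} if
\[
\sum_{\tau>\sigma}a(\tau)\lambda_\tau\in S(\sigma)
\]
for every $(n-1)$-simplex $\sigma$, interior or not.
\end{dfn}

\begin{prop}\label{prop:maxwell}
The map sending $\varphi$ to the weight $\tau\mapsto\D\varphi(\tau)$ is an isomorphism from $C^0(K,\partial K)$ onto the space of balanced weights.
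\end{prop}

\begin{proof}
If $\varphi\in C^0(K,\partial K)$ and $\D\varphi=0$, then by (\ref{eq:jump}) all the $\varphi_\Delta$ equal a single affine function. It lies in $\{0,\lambda_F\}$ for every facet $F$, so it is zero by (\ref{eq:indep}). Hence, the map is injective.

Let $a$ be a weight. We work with the chains of $K$ with coefficients in $\Aff$, put $\gamma=\sum_\tau a(\tau)\lambda_\tau\otimes\tau$, and consider the equation
\begin{equation}\label{eq:fill}
\partial\Big(\sum_\Delta\ell_\Delta\otimes\Delta\Big)=\gamma+\sum_F\lambda_F\otimes y_F
\end{equation}
in the unknowns $\ell_\Delta\in\Aff$ and $y_F\in C_n(K|_F)$. It asks that $\ell_\Delta+\ell_{\Delta'}=a(\tau)\lambda_\tau$ across each interior $\tau$, and that $\ell_\Delta$ vanish on the $n$-faces of $\Delta$ lying in $\partial P$. If $a=\D\varphi$ with $\varphi\in C^0(K,\partial K)$, then $\ell_\Delta=\varphi_\Delta$ gives a solution. Conversely, take a solution. The maximal simplices containing a vertex $v$ are connected through $n$-simplices containing $v$, so $\varphi(v)\coloneqq\ell_\Delta(v)$ does not depend on $\Delta\ni v$. This function vanishes on $\partial K$ and satisfies $\D\varphi=a$. It remains to show that (\ref{eq:fill}) is solvable if and only if $a$ is balanced.

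By definition, $a$ is balanced if and only if $\partial\gamma=\sum_F\lambda_F\otimes z_F$ for some chains $z_F\in C_{n-1}(K|_F)$. If (\ref{eq:fill}) has a solution, we can take $z_F=\partial y_F$. Conversely, given such chains, we have $\sum_F\lambda_F\otimes\partial z_F=0$. Applying (\ref{eq:indep}) to each $(n-2)$-simplex shows that $\partial z_F=0$ for every $F$. Since $F$ is contractible and $n-1\geq1$, we can write $z_F=\partial y_F$ with $y_F\in C_n(K|_F)$. The right hand side of (\ref{eq:fill}) is then a cycle, and it is a boundary because $P$ is contractible.
\end{proof}

\section{The Complex of Empty Simplices}

\subsection{Duality}

Let $\delta$ denote the dimension of the cokernel of $H_1(\X)\rightarrow H_1(\R Y)$.

\begin{prop}\label{prop:duality}
We have $b_0(\X)=1+b_n(E)-\delta$.
\end{prop}

\begin{proof}
We use two standard facts; cf. \cite[\S70]{Mun84}. If $B$ is a full subcomplex of a finite simplicial complex $V$, then $V\setminus B$ deformation retracts onto the full subcomplex spanned by the vertices outside $B$. If, moreover, $V$ is a closed $m$-manifold, Lefschetz duality gives $H^k(V,B;\F_2)\cong H_{m-k}(V\setminus B;\F_2)$.

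In the barycentric subdivision of $\R K$, the full subcomplex spanned by the vertices outside $\X$ is $E$. Therefore, $\dim H_1(\R Y,\X)=\dim H^1(\R Y,\X)=b_n(E)$. Since $\R Y$ is connected and $\X\neq\varnothing$, we have the exact sequence
\[
H_1(\X)\rightarrow H_1(\R Y)\rightarrow H_1(\R Y,\X)\rightarrow H_0(\X)\rightarrow\F_2\rightarrow0,
\]
and we conclude by counting dimensions.
\end{proof}

\subsection{Cycles of Codimension One}

Let $L(\eta)\coloneqq\varepsilon_\eta+A(\eta)$ be the set of affine functions that agree with $\varepsilon$ on the vertices of $\eta$. A lift $u\cdot\eta$ is empty exactly when $u$ is the slope of some $\ell\in L(\eta)$. We then denote it by $(\eta,\ell)$, and its faces are the $(\theta,\ell)$ with $\theta\leq\eta$. Thus, \emph{the empty lifts of $\eta$ are the points of the affine space $L(\eta)/S(\eta)$.} In particular:
\begin{enumerate}
\item every maximal simplex has one empty lift;
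\item an $n$-simplex has two empty lifts if it is interior, and one otherwise;
\item an $(n-1)$-simplex has four empty lifts if it is interior, and at most two otherwise.
\end{enumerate}

\begin{dfn}
We set
\[
\cS_\varepsilon\coloneqq\big\{\varphi\in C^0(K,\partial K)\;\big|\;\D(\varepsilon+\varphi)\cup\D\varphi=0\text{ in }H^2(X_K;\cW_2)\big\}.
\]
By (\ref{eq:square}), the equation is linear in $\varphi$, so $\cS_\varepsilon$ is a vector space.
\end{dfn}

\begin{prop}\label{prop:cycles}
The group $H_n(E)$ is isomorphic to $\cS_\varepsilon$.
\end{prop}

\begin{proof}
The map $\pi_*:C_{n+1}(E)\rightarrow C_{n+1}(K)$ is bijective. So is $\partial:C_{n+1}(K)\rightarrow Z_n(K)$, because $K$ is contractible of dimension $n+1$. Hence, $\pi_*$ maps the $n$-boundaries of $E$ isomorphically onto $Z_n(K)$, and every class of $H_n(E)$ contains exactly one cycle killed by $\pi_*$. The $n$-chains of $E$ killed by $\pi_*$ are the chains
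\[
c_a=\sum_\tau a(\tau)\sum_{\ell\in L(\tau)}(\tau,\ell),
\]
where $a$ is a weight. We have to decide when $c_a$ is a cycle.

Let $B_\sigma\subset L(\sigma)/S(\sigma)$ be the set of lifts of $\sigma$ that occur in $\partial c_a$. Each $\tau>\sigma$ with $a(\tau)=1$ contributes, modulo $2$, the images of the two points of $L(\tau)$, whose sum is $\lambda_\tau$. So $B_\sigma$ has an even number of points, and their sum is the class of $\sum_{\tau>\sigma}a(\tau)\lambda_\tau$ in $A(\sigma)/S(\sigma)$. Consequently, if $c_a$ is a cycle, then $a$ is balanced.

Assume now that $a$ is balanced, i.e. that $a=\D\varphi$ for a unique $\varphi\in C^0(K,\partial K)$; cf. Proposition~\ref{prop:maxwell}. Two distinct points have a non-zero sum, so each $B_\sigma$ has zero or four points. If $\sigma\subset\partial P$, it follows that $B_\sigma=\varnothing$. If $\sigma$ is interior, $B_\sigma$ is either $\varnothing$ or all of $L(\sigma)$, so it suffices to test the point $\varepsilon_\sigma$. This point lies in $L(\sigma*w)$ exactly when $(\varepsilon+\varepsilon_\sigma)(w)=0$. By (\ref{eq:product}) and (\ref{eq:square}), its coefficient in $\partial c_a$ is
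\[
\sum_{w\in\lk(\sigma)}\big(1+(\varepsilon+\varepsilon_\sigma)(w)\big)\,\D\varphi(\sigma*w)=(\D\varphi\cup\D\varphi)(\sigma)+(\D\varepsilon\cup\D\varphi)(\sigma).
\]
Therefore, $c_a$ is a cycle if and only if $\varphi\in\cS_\varepsilon$.
\end{proof}

Propositions~\ref{prop:duality} and~\ref{prop:cycles} combine into the announced formula.

\begin{thm}\label{thm:formula}
For every $n\geq2$ and every sign distribution $\varepsilon$, we have $b_0(\X)=1+\dim\cS_\varepsilon-\delta$.
\end{thm}

\section{Maximal Number of Connected Components}\label{sec:max}

\begin{thm}[Chenal]\label{thm:haas}
For $n\geq 2$, the equality $b_0(\X)=1+g$ is equivalent to the following three conditions taken together: \textnormal{(1)} $K$ is $\rho$-uniform; \textnormal{(2)} the inclusion induces a surjection $H_1(\X;\F_2)\rightarrow H_1(\R Y;\F_2)$; \textnormal{(3)} $\D\varepsilon|_{X_1}=\rho|_{X_1}$ and $\D\varepsilon|_{X_0}\cup\rho=\rho^2$.
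\end{thm}

\begin{proof}
By Theorem~\ref{thm:formula}, $b_0(\X)=1+g$ if and only if $\delta=0$ and $\cS_\varepsilon=C^0(K,\partial K)$. The first equality is condition (2). As $\cS_\varepsilon$ is a vector space, the second one amounts to the vanishing of the numbers
\[
m(v,\sigma)\coloneqq\big(\D(\varepsilon+\chi_v)\cup\D\chi_v\big)(\sigma)
\]
for all interior vertices $v$ and all interior $\sigma$. We show that this is equivalent to (1) and (3).

Consider first the pairs with $v\notin\sigma$. We exchange the two factors by Lemma~\ref{lem:square}, and apply (\ref{eq:product}) with $\psi=\chi_v$ and $\psi_\sigma=0$. We find that $m(v,\sigma)=\D(\varepsilon+\chi_v)(\sigma*v)$ if $v\in\lk(\sigma)$, and that $m(v,\sigma)=0$ otherwise. These numbers all vanish if and only if
\begin{equation}\label{eq:untwisted}
\D\varepsilon(\tau)=\D\chi_v(\tau)\quad\text{whenever $\tau=\sigma*v$ with $\sigma$ and $v$ interior.}
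\end{equation}
Assume (\ref{eq:untwisted}), and let $\tau^*$ be an edge of $X_0$. If $\tau$ has several interior vertices, the face opposite each of them is interior, so (\ref{eq:untwisted}) applies to all of them. In every case, $\rho(\tau)\coloneqq\D\chi_v(\tau)$ does not depend on the choice of an interior vertex $v$ of $\tau$. The cochain $\rho$ restricts to the cocycle $\D\chi_v$ on each $\partial v^*$, and these subcomplexes cover $X_0$. Hence, $\rho$ is a cocycle and $K$ is $\rho$-uniform. Moreover, for any $\rho$-uniform triangulation, (\ref{eq:untwisted}) says precisely that $\D\varepsilon$ and $\rho$ agree on the edges of $X_1$. So (\ref{eq:untwisted}) is equivalent to (1) together with the first equation of (3).

We may now assume that $K$ is $\rho$-uniform, and consider the pairs with $v\in\sigma$. The cell $\sigma^*$ lies in $\partial v^*$, on which $\D\chi_v$ and $\rho$ coincide. Thus,
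\[
m(v,\sigma)=\big(\D\varepsilon|_{X_0}\cup\rho+\rho^2\big)(\sigma).
\]
The cells $\sigma^*$ that arise in this way are exactly the $2$-cells of $X_0$. The vanishing of these numbers is therefore the second equation of (3).
\end{proof}

\begin{rem}
The numbers $m(v,\sigma)$ are the entries of the matrix $M_{n-1,0}(\varepsilon)$, which is defined in \cite[\S4.2]{Che24} from the first page of the spectral sequence. Theorem~\ref{thm:formula} thus shows that the defect $1+g-b_0(\X)$ equals the rank of this matrix plus $\delta$. It is conjectured that $\delta=0$ whenever $n\geq3$; cf. \cite[\S1]{Che24}. We neither use nor prove this conjecture.
\end{rem}

\begin{thebibliography}{BBR17}

\bibitem[BBR17]{BBR17} B. Bertrand, E. Brugall\'e, and A. Renaudineau. Haas' theorem revisited. \emph{\'Epijournal G\'eom. Alg\'ebrique} 1, 2017. arXiv:1609.01979.

\bibitem[Ber10]{Ber10} B. Bertrand. Euler characteristic of primitive T-hypersurfaces and maximal surfaces. \emph{J. Inst. Math. Jussieu} 9, 2010. arXiv:math/0602534.

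\bibitem[Bil88]{Bil88} L. J. Billera. Homology of smooth splines: generic triangulations and a conjecture of Strang. \emph{Trans. Amer. Math. Soc.} 310, 1988.

\bibitem[BLR24]{BLR24} E. Brugall\'e, L. L\'opez de Medrano, and J. Rau. Combinatorial patchworking: back from tropical geometry. \emph{Trans. Amer. Math. Soc.} 377, 2024. arXiv:2209.14043.

\bibitem[CGH23]{CGH23} Z. Cooperband, R. Ghrist, and J. Hansen. A cosheaf theory of reciprocal figures: planar and higher genus graphic statics. arXiv:2311.12946.

\bibitem[Che23]{Che23} J. Chenal. Poincar\'e duality, degeneracy, and real Lefschetz property for T-hypersurfaces. arXiv:2312.11919.

\bibitem[Che24]{Che24} J. Chenal. On the first page of the Renaudineau--Shaw spectral sequence. arXiv:2408.10972. The numbering refers to the version of September 2026.

\bibitem[DK87]{DK87} V. I. Danilov and A. G. Khovanski\u{\i}. Newton polyhedra and an algorithm for computing Hodge--Deligne numbers. \emph{Math. USSR-Izv.} 29, 1987.

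\bibitem[GKZ94]{GKZ94} I. M. Gelfand, M. M. Kapranov, and A. V. Zelevinsky. \emph{Discriminants, Resultants, and Multidimensional Determinants}. Birkh\"auser, 1994.

\bibitem[Haa97]{Haa97} B. Haas. \emph{Real Algebraic Curves and Combinatorial Constructions}. PhD thesis, Universit\"at Basel, 1997.

\bibitem[Ite97]{Ite97} I. Itenberg. Topology of real algebraic T-surfaces. \emph{Rev. Mat. Univ. Complut. Madrid} 10 (supplement), 1997.

\bibitem[MR24]{MR24} D. Matessi and A. Renaudineau. Mirror symmetry for tropical hypersurfaces and patchworking. arXiv:2407.13611.

\bibitem[Mun84]{Mun84} J. R. Munkres. \emph{Elements of Algebraic Topology}. Addison-Wesley, 1984.

\bibitem[MZ14]{MZ14} G. Mikhalkin and I. Zharkov. Tropical eigenwave and intermediate Jacobians. In \emph{Homological Mirror Symmetry and Tropical Geometry}. Springer, 2014.

\bibitem[RS23]{RS23} A. Renaudineau and K. Shaw. Bounding the Betti numbers of real hypersurfaces near the tropical limit. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 56, 2023. arXiv:1805.02030.

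\bibitem[Ryb99]{Ryb99} K. Rybnikov. Stresses and liftings of cell-complexes. \emph{Discrete Comput. Geom.} 21, 1999.

\bibitem[Vir06]{Vir06} O. Viro. Patchworking real algebraic varieties. arXiv:math/0611382.

\end{thebibliography}

\end{document}
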